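\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz}
\usetikzlibrary{positioning}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
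\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title[Unique continuation for the Riesz fractional $p$-Laplacian]{A sharp threshold for unique continuation for the Riesz fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether a function that vanishes on an open set, together with its Riesz fractional $p$-Laplacian of order $s\in(0,1)$, must vanish identically. On the line, we prove that this is the case if and only if $p\ge 2/(1+s)$. Below this threshold we give explicit counterexamples in every dimension. By duality, the same statements hold for the fractional $p$-biharmonic operator, with the condition $sp\le 2$. The main tool is a reduction to a nonlinear boundary value problem for a single holomorphic function. We then determine the exact range of exponents for which the Riesz fractional $p$-Laplacian admits counterexamples of finite energy on the line. Finally, we show that unique continuation for pairs of functions fails for both operators, in every dimension and for every $p\neq2$.
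\end{abstract}

\maketitle

\section{Introduction}

Unique continuation for nonlocal operators goes back to M.~Riesz~\cite{Riesz}. The model statement is that, for $s\in(0,1)$ and every non-empty open set $W\subset\R^n$,
\begin{equation}\label{eq:linear}
u=0\quad\text{and}\quad(-\Delta)^su=0\quad\text{in $W$}\qquad\Longrightarrow\qquad u\equiv0\quad\text{in $\R^n$}.
\end{equation}
This property, also called antilocality, was extended to powers of elliptic operators with analytic coefficients in~\cite{Liess}. Strong versions of it were obtained in~\cite{FF,Ruland}, and it underlies the solution of the fractional Calder\'on problem~\cite{GSU}.

Much less is known for nonlinear operators. For the classical $p$-Laplacian, unique continuation in dimension at least three is a long-standing problem; see~\cite{GM}. For the fractional $p$-Laplacian associated with the Gagliardo seminorm, the analogue of~\eqref{eq:linear} was recently proved for all $s$ and $p$ by Prasad~\cite{Prasad}, following~\cite{BS}, and refined by Grube~\cite{Grube}. These proofs use that, where $u$ vanishes, the operator is a linear integral transform of $|u|^{p-2}u$.

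The Bessel potential spaces $H^{s,p}(\R^n)$ give rise to two further nonlinear versions of $(-\Delta)^s$, namely
\begin{align*}
\A_{s,p}u&\coloneqq-\div^s\big(|\nabla^su|^{p-2}\nabla^su\big),\\
\B_{s,p}u&\coloneqq(-\Delta)^{\frac s2}\big(|(-\Delta)^{\frac s2}u|^{p-2}(-\Delta)^{\frac s2}u\big).
\end{align*}
The first is the \emph{Riesz fractional $p$-Laplacian}, built on the fractional gradient of Shieh and Spector~\cite{SS15,SS18} and studied in, e.g.,~\cite{BDR,CR,SSS}. The second is the \emph{fractional $p$-biharmonic operator} of Kar, Railo, and Zimmermann~\cite{KRZ}. In both, the nonlinearity lies between two nonlocal operators. The expression in brackets, which we call the flux, need not vanish where $u$ does, and the argument of~\cite{Prasad} does not apply.

The closest earlier result is in~\cite[Section~2.2]{KRZ}. There it is shown that $u_1,u_2\in H^{s,p}(\R^n)$ coincide if $\B_{s,p}u_1=\B_{s,p}u_2$ in $W$ and their \emph{fluxes} agree in $W$. Since the flux is a nonlocal quantity, this leaves open what follows from the values of the functions themselves. As far as we know, the analogue of~\eqref{eq:linear} has not been proved or disproved for either operator, for any $p\ne2$ and in any dimension.

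In this paper we show that the answer depends on the exponents. We work with functions of locally finite energy whose energy density decays on average; see Definition~\ref{def:class}. Our first main result, Theorem~\ref{thm:main}, states that on the line
\[
\text{$\A_{s,p}$ has the unique continuation property}\iff p\ge\frac{2}{1+s},
\]
and that $\B_{s,p}$ has it if and only if $sp\le2$. Outside these ranges the property fails in every dimension. For instance, if $p=\frac32$ and $s=\frac16$, the function
\begin{equation}\label{eq:example}
u(x)\coloneqq\sgn(x)\int_1^{\max\{1,|x|\}}(|x|-r)^{-\frac56}(r^2-1)^{-\frac12}\,\d r
\end{equation}
belongs to $H^{s,p}(\R)$ and satisfies $u=\A_{s,p}u=0$ in $(-1,1)$.

The proof starts from the fact that a fractional derivative is the classical derivative of a potential, which was exploited in~\cite{KS,SSS}. Applied to the flux, it turns the problem into a first-order system for two functions that vanish on the same interval. The system also shows that $\A_{s,p}$ and $\B_{1-s,p'}$ are dual to each other. We then continue $\nabla^su$ to a holomorphic function $G$ in the upper half-plane. This step is classical in the linear theory of Abel equations~\cite[\S30]{SKM} and of antilocality~\cite{GR}. The new point is that the flux continues to $G^{p-1}$. Comparing the two continuations on the real axis forces the boundary values of $\arg G$ to solve the trigonometric equation~\eqref{eq:angle}.

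A root of this equation in $(0,\pi/p)$ yields a counterexample. The main difficulty is the converse, since the other roots are still available, $G$ may have zeros, and its boundary values are merely measurable. We overcome it in Proposition~\ref{prop:barrier}, which shows that a gap of length $\pi/p$ among the admissible arguments prevents $G$ from decaying. Its proof combines an argument on level curves with a subharmonic function of the kind used by Pichorides~\cite{Pichorides}. It is related in spirit to the rigidity theorem of Neuwirth and Newman~\cite{NN}.

The following diagram displays the resulting equivalences on the line.

\begin{center}
\begin{tikzpicture}[>=stealth,thick,
box/.style={rectangle,draw,rounded corners,text width=4.2cm,align=center,minimum height=1.2cm}]
\node (a) [box] {Unique continuation for $\A_{s,p}$};
\node (b) [box,right=3cm of a] {Unique continuation for $\B_{1-s,p'}$};
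\node (c) [box,below=1.3cm of a] {No root of~\eqref{eq:angle} in $(0,\pi/p)$};
\node (d) [box,right=3cm of c] {$p\ge 2/(1+s)$};
\draw[double,<->] (a) -- node[above]{\small Lem.~\ref{lem:pairs}} (b);
\draw[double,<->] (a) -- node[right]{\small Props.~\ref{prop:counter} and~\ref{prop:positive}} (c);
\draw[double,<->] (c) -- node[above]{\small Lem.~\ref{lem:roots}} (d);
\end{tikzpicture}
\end{center}

In the second part of the paper we consider two related questions. Theorem~\ref{thm:energy} shows that counterexamples of finite energy for $\A_{s,p}$ exist on the line exactly when $p<2$ and $s_p<s<\frac2p-1$, where $s_p>0$ solves an explicit equation. Theorem~\ref{thm:two} shows that, for all $n$, $s$, and $p\ne2$, two distinct functions of $H^{s,p}(\R^n)$ can have the same values and the same image under $\A_{s,p}$, or under $\B_{s,p}$, in a ball. Thus the hypothesis on the fluxes in~\cite{KRZ} can be replaced by the equality of the functions only when $p=2$.

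Our positive results are one-dimensional. For $n\ge2$ we do not decide the analogue of~\eqref{eq:linear} in the ranges where it holds on the line, nor under the additional assumption of finite energy.

Section~\ref{sec:prel} collects the linear tools, and Section~\ref{sec:problem} formulates the problem and studies the equation for the argument. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Sections~\ref{sec:energy} and~\ref{sec:two} treat functions of finite energy and pairs of functions, respectively.

\section{Notation and preliminaries}\label{sec:prel}

Throughout, $s\in(0,1)$, $p\in(1,\infty)$, and $p'\coloneqq p/(p-1)$. We set $\phi_p(\xi)\coloneqq|\xi|^{p-2}\xi$, so that $\phi_p^{-1}=\phi_{p'}$. We write $J\coloneqq(-1,1)$ and $\C_+\coloneqq\{\Im\zeta>0\}$, and $B_r$ is the ball of radius $r$ centred at the origin. The functions $u$ and $v$ are real-valued, and complex powers are principal unless stated otherwise.

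\begin{definition}
For $t\in(0,1)$ and a Schwartz function $\psi$ on $\R^n$, we set
\[
\nabla^t\psi(x)\coloneqq\mu_{n,t}\int_{\R^n}\frac{(\psi(y)-\psi(x))(y-x)}{|y-x|^{n+t+1}}\,\d y,\qquad
\Lambda^t\psi(x)\coloneqq c_{n,t}\int_{\R^n}\frac{\psi(x)-\psi(y)}{|y-x|^{n+t}}\,\d y.
\]
The positive constants are such that the Fourier symbols are $i\xi|\xi|^{t-1}$ and $|\xi|^t$. Thus $\Lambda^t=(-\Delta)^{t/2}$, and we keep this notation for every $t>0$. The operator $-\div^t$ is the formal adjoint of $\nabla^t$.
\end{definition}

We refer to~\cite{SS15,Silhavy} for these operators. For $t\in[0,1)$, let $L^1_t(\R^n)$ be the space of functions $u$ with $\int|u|(1+|x|)^{-n-t}\,\d x<\infty$. Since $\nabla^t\psi$ and $\Lambda^t\psi$ are $O(|x|^{-n-t})$, both operators act on $L^1_t(\R^n)$ by duality. Their kernels in this space consist of the constants: the Fourier transform of an element of the kernel is supported at the origin, and the only polynomials in $L^1_t(\R^n)$ are constant. We recall that $H^{s,p}(\R^n)$ is the space of $u\in L^p(\R^n)$ with $\nabla^su\in L^p$ or, equivalently, $\Lambda^su\in L^p$; see~\cite{KS,SS15}.

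In the rest of this section $n=1$, so that $\div^t=\nabla^t$ and
\[
\frac{\d}{\d x}=\nabla^s\Lambda^{1-s}=\Lambda^s\nabla^{1-s}.
\]
The next lemma is a weighted one-dimensional variant of~\cite[Proposition~3.1]{KS}.

\begin{lemma}\label{lem:potential}
Let $(T,S)$ be $(\nabla^s,\Lambda^{1-s})$ or $(\Lambda^s,\nabla^{1-s})$, and let $z\in L^1_0(\R)$. Then $Sv=z$ has a solution $v\in L^1_{1-s}(\R)$, which is unique up to an additive constant and satisfies $v'=Tz$.
\end{lemma}

\begin{proof}
Uniqueness was observed above. The fundamental solution $K$ of $S$ is a multiple of $|x|^{-s}$ or of $\sgn(x)|x|^{-s}$. We set
\[
v(x)\coloneqq\int_\R\big(K(x-y)-K(-y)\mathbf 1_{\{|y|>1\}}\big)z(y)\,\d y.
\]
For $|y|>1$ and $|x|<|y|/2$, the kernel is bounded by $C|x||y|^{-1-s}$. Estimating its two terms separately in the remaining cases, we obtain
\[
\int_\R\big|K(x-y)-K(-y)\mathbf 1_{\{|y|>1\}}\big|(1+|x|)^{s-2}\,\d x\le\frac{C}{1+|y|}.
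\]
Hence $z\mapsto v$ is bounded from $L^1_0(\R)$ to $L^1_{1-s}(\R)$. The identities $Sv=z$ and $v'=Tz$ hold for $z\in C_c^\infty(\R)$, and extend by density.
\end{proof}

We now introduce the holomorphic continuation. For $t\in(0,1)$, let $(T,\tau,\kappa,c)$ be one of
\begin{equation}\label{eq:data}
\Big(\nabla^t,\ \frac{\pi t}2,\ -1,\ \mu_{1,t}\Big),\qquad\Big(\Lambda^t,\ \frac{\pi(t-1)}2,\ 1,\ -c_{1,t}\Big).
\end{equation}
Given $u\in L^1_t(\R)$ vanishing in $J$, we define
\[
G^T_u(\zeta)\coloneqq c\int_1^\infty\frac{u(y)}{(y-\zeta)^{1+t}}\,\d y+c\kappa\int_{-\infty}^{-1}\frac{u(y)}{(\zeta-y)^{1+t}}\,\d y.
\]
This function is holomorphic in $(\C\setminus\R)\cup J$ and coincides with $Tu$ in $J$.

\begin{lemma}\label{lem:boundary}
Let $G\coloneqq G^T_u$. Then, as $\varepsilon\to0^+$,
\begin{align*}
\Re\big(e^{-i\tau}G(\,\cdot+i\varepsilon)\big)&\to\cos\tau\;Tu\quad\text{in $\mathcal D'(-1,\infty)$},\\
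\Re\big(e^{i\tau}G(\,\cdot+i\varepsilon)\big)&\to\cos\tau\;Tu\quad\text{in $\mathcal D'(-\infty,1)$}.
\end{align*}
\end{lemma}

\begin{proof}
Let $k$ be the finite-part distribution equal to $r^{-1-t}$ for $r>0$ and to $\kappa|r|^{-1-t}$ for $r<0$. Then $T\psi(x)=c\langle k,\psi(x+\cdot\,)\rangle$ and $k(-r)=\kappa k(r)$. In both cases of~\eqref{eq:data} we have $\Re e^{i(\pi(1+t)-\tau)}=\kappa\cos\tau$. Therefore
\[
\Re\big(e^{-i\tau}(r-i0)^{-1-t}\big)=\Re\big(e^{i\tau}(r+i0)^{-1-t}\big)=\cos\tau\;k(r)
\]
for $r\ne0$. The identity holds on all of $\R$, since a homogeneous distribution of non-integer degree is determined by its restriction to $\R\setminus\{0\}$.

For a fixed test function $\psi$, the integrals $\int(y-x-i\varepsilon)^{-1-t}\psi(x)\,\d x$ are bounded by $C(1+|y|)^{-1-t}$, uniformly in $\varepsilon\in(0,1)$. By dominated convergence, the first limit holds for $u\mathbf 1_{(1,\infty)}$. It also holds for $u\mathbf 1_{(-\infty,-1)}$, whose contribution to $G$ is holomorphic and real on $(-1,\infty)$. The second limit is obtained in the same way.
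\end{proof}

In the next proof we use the following classical facts~\cite[Chapters~I--III]{Garnett}. If $1<q<\infty$ and $g\in L^q(\R)$ is real, then $\frac1{\pi i}\int\frac{g(y)}{y-\zeta}\,\d y$ has nontangential limits a.e., with real part $g$. Moreover, its nontangential maximal function has $L^q$ norm at most $C\|g\|_{L^q}$.

\begin{lemma}\label{lem:hardy}
Let $G\coloneqq G^T_u$, and assume that $w\coloneqq Tu\in L^q_\loc(\R)$ for some $q\in(1,\infty)$.
\begin{itemize}
\item[(i)] We have $\sup_{0<\varepsilon<1}|G(\,\cdot+i\varepsilon)|\in L^q_\loc(\R)$. The limit $G(x)\coloneqq\lim_{\varepsilon\to0^+}G(x+i\varepsilon)$ exists a.e., and
\[
\Re\big(e^{\mp i\tau}G(x)\big)=\cos\tau\;w(x)\quad\text{for a.e.\ $x$ with $\pm x>0$}.
\]
\item[(ii)] For every $R\ge4$ there exists $r\in(R,2R)$ such that $|G|\le CM(R)$ on $\C_+\cap\{|\zeta|=r\}$, where $C=C(t,q)$ and
\[
M(R)\coloneqq\bigg(\frac1R\int_{\{R/4<|x|<4R\}}|w|^q\,\d x\bigg)^{\frac1q}+\int_\R\frac{|u(y)|}{(R+|y|)^{1+t}}\,\d y.
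\]
\end{itemize}
\end{lemma}

\begin{proof}
For a bounded open interval $I\subset(-1,\infty)$, we set
\[
\mathcal C_I(\zeta)\coloneqq\frac{\cos\tau}{\pi i}\int_I\frac{w(y)}{y-\zeta}\,\d y,\qquad H_I\coloneqq e^{-i\tau}G-\mathcal C_I.
\]
The function $H_I$ grows at most like a power of $1/\Im\zeta$ near $I$. By Lemma~\ref{lem:boundary}, its distributional boundary value on $I$ is purely imaginary. Hence $H_I(\bar\zeta)\coloneqq-\overline{H_I(\zeta)}$ extends it holomorphically across $I$; see~\cite[Section~3.1]{Hormander}. Together with the same decomposition on $(-\infty,1)$, this proves (i).

For (ii), write $M\coloneqq M(R)$. If $\zeta\in\C_+$ and $|\zeta|\le6R$, then $R|y-\zeta|\ge C^{-1}(R+|y|)\Im\zeta$ for all $y\in\R$, so that
\begin{equation}\label{eq:growth}
|G(\zeta)|\le CM\,(R/\Im\zeta)^2.
\end{equation}
Take $I=(R/4,4R)$. By H\"older's inequality, $\mathcal C_I$ satisfies the same bound. Thus $|H_I|\le CM(R/|\Im\zeta|)^2$ in $I\times(-4R,4R)$. The mean value inequality for $|H_I|^{1/4}$ on discs of radius $R/4$ now gives $|H_I|\le CM$ in $[R/2,2R]\times[0,2R]$.

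By Chebyshev's inequality, the nontangential maximal function of $\mathcal C_I$ at $r$ is at most $CM$ for all $r\in(R,2R)$ outside a set of measure $R/4$. For such $r$ we obtain $|G|\le CM$ on the arc $\{re^{i\alpha}:0<\alpha\le\pi/4\}$, which lies in a cone with vertex $r$. The arc $3\pi/4\le\alpha<\pi$ is treated symmetrically, and the remaining arc is covered by~\eqref{eq:growth}.
\end{proof}

\section{The unique continuation problem}\label{sec:problem}

We first specify the functions under consideration.

\begin{definition}\label{def:class}
Let $T$ be $\nabla^s$ or $\Lambda^s$. We denote by $X^p_T(\R^n)$ the set of $u\in L^1_s(\R^n)$ such that $Tu$ is a function and
\[
\int_{\R^n}\frac{|Tu|^p}{(1+|x|)^b}\,\d x<\infty\quad\text{for some $b\in[0,n)$}.
\]
\end{definition}

This class contains $H^{s,p}(\R^n)$ and is invariant under translations and dilations. By H\"older's inequality, $\phi_p(Tu)\in L^1_0(\R^n)$ for every $u\in X^p_T(\R^n)$. Hence
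\[
\A_{s,p}u=-\div^s\phi_p(\nabla^su)\qquad\text{and}\qquad\B_{s,p}u=\Lambda^s\phi_p(\Lambda^su)
\]
are well-defined distributions on $X^p_{\nabla^s}(\R^n)$ and $X^p_{\Lambda^s}(\R^n)$, respectively. We take these sets as the domains of the two operators.

\begin{definition}
Let $\mathcal L$ be $\A_{s,p}$ or $\B_{s,p}$. We say that $\mathcal L$ has the \emph{unique continuation property} (UCP) in a subset $X$ of its domain if $u\equiv0$ whenever $u\in X$ and $u=\mathcal Lu=0$ in some non-empty open set. If $X$ is the whole domain, we say that $\mathcal L$ has the UCP in $\R^n$.
\end{definition}

\subsection{Reduction to a first-order system}

On the line, we may always assume that the open set is $J$.

\begin{definition}
An \emph{$(s,p)$-pair} consists of $u\in X^p_{\nabla^s}(\R)$ and $v\in X^{p'}_{\Lambda^{1-s}}(\R)$ such that
\begin{equation}\label{eq:system}
\Lambda^{1-s}v=\phi_p(\nabla^su)\quad\text{in $\R$},\qquad u=v=0\quad\text{in $J$}.
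\end{equation}
\end{definition}

\begin{lemma}\label{lem:pairs}
The following statements hold.
\begin{itemize}
\item[(i)] A function $u\in X^p_{\nabla^s}(\R)$ satisfies $u=\A_{s,p}u=0$ in $J$ if and only if it is the first member of an $(s,p)$-pair.
\item[(ii)] A function $v\in X^{p'}_{\Lambda^{1-s}}(\R)$ satisfies $v=\B_{1-s,p'}v=0$ in $J$ if and only if it is the second member of an $(s,p)$-pair.
\item[(iii)] For an $(s,p)$-pair, the conditions $u\equiv0$, $\nabla^su\equiv0$, and $v\equiv0$ are equivalent.
\end{itemize}
\end{lemma}

\begin{proof}
Given $u$, Lemma~\ref{lem:potential} provides a solution $v\in L^1_{1-s}(\R)$ of $\Lambda^{1-s}v=\phi_p(\nabla^su)$, and every solution satisfies $v'=-\A_{s,p}u$. Since $|\Lambda^{1-s}v|^{p'}=|\nabla^su|^p$, we have $v\in X^{p'}_{\Lambda^{1-s}}(\R)$. The additive constant can be chosen so that $v=0$ in $J$ if and only if $v'=0$ in $J$. This proves (i).

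For (ii), we write the equation as $\nabla^su=\phi_{p'}(\Lambda^{1-s}v)$ and apply Lemma~\ref{lem:potential} with $1-s$ in place of $s$. This gives $u'=\B_{1-s,p'}v$, and we conclude as before. Finally, (iii) holds because $\nabla^s$ and $\Lambda^{1-s}$ annihilate only the constants.
\end{proof}

\subsection{The equation for the argument}

From now on $\sigma\coloneqq\pi s/2$. The angles $\tau$ attached by~\eqref{eq:data} to $\nabla^s$ and $\Lambda^{1-s}$ are then $\sigma$ and $-\sigma$. Let $\Theta$ be the set of real solutions of
\begin{equation}\label{eq:angle}
\phi_p\bigg(\frac{\cos(\theta-\sigma)}{\cos\sigma}\bigg)=\frac{\cos((p-1)\theta+\sigma)}{\cos\sigma}.
\end{equation}

Let $G$ be holomorphic in a neighbourhood of $\C_+\cup J$ and positive in $J$. For $\zeta\in\C_+$ with $G(\zeta)\ne0$, we denote by $\Arg G(\zeta)$ the set of values obtained by continuing $\arg G$ from the value $0$ on $J$, along paths in $\C_+\cup J$ that avoid the zeros of $G$. This set is a coset of a subgroup of $2\pi\Z$ that does not depend on $\zeta$. If $G$ has a nonzero vertical limit $G(x)$ at $x\in\R$, we define $\Arg G(x)$ by passing to the limit along the vertical line.

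\begin{lemma}\label{lem:arg}
Let $(u,v)$ be an $(s,p)$-pair with $\nabla^su>0$ in $J$, and let $G\coloneqq G^{\nabla^s}_u$. Then, for a.e.\ $x$ with $G(x)\ne0$,
\[
\Arg G(x)\subset\Theta\quad\text{if $x>0$},\qquad\Arg G(x)\subset-\Theta\quad\text{if $x<0$}.
\]
\end{lemma}

\begin{proof}
Let $Z\coloneqq G^{\Lambda^{1-s}}_v$. By~\eqref{eq:system}, $Z=G^{p-1}$ in $J$. By analytic continuation along paths,
\[
Z(\zeta)=|G(\zeta)|^{p-1}e^{i(p-1)\theta}\quad\text{for every $\theta\in\Arg G(\zeta)$},
\]
and this identity passes to nonzero vertical limits. We apply Lemma~\ref{lem:hardy}(i) to $G$ and to $Z$. For a.e.\ $x>0$ with $G(x)\neq0$ and every $\theta\in\Arg G(x)$, it gives
\[
\nabla^su(x)=|G(x)|\,\frac{\cos(\theta-\sigma)}{\cos\sigma},\qquad\Lambda^{1-s}v(x)=|G(x)|^{p-1}\,\frac{\cos((p-1)\theta+\sigma)}{\cos\sigma}.
\]
Inserting these expressions in~\eqref{eq:system}, we obtain~\eqref{eq:angle}. For $x<0$ the same formulas hold with $-\theta$ in place of $\theta$.
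\end{proof}

\begin{lemma}\label{lem:roots}
The following statements hold.
\begin{itemize}
\item[(i)] If $p\ge2/(1+s)$, then $\Theta\cap(0,\pi/p)=\emptyset$.
\item[(ii)] If $p<2/(1+s)$, then $\Theta$ has exactly one point $\theta_*$ in $(0,\sigma+\pi/2)$, and
\[
\frac{2\sigma}{2-p}<\theta_*<\frac\pi p.
\]
\item[(iii)] If, in case \emph{(ii)}, $\theta_*\le\pi/(2p)$, then $\Theta\cap(\theta_*,\theta_*+\pi/p)=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
On $[0,\sigma+\pi/2)$, equation~\eqref{eq:angle} reads $f(\theta)=f(0)$, where
\begin{equation}\label{eq:f}
f(\theta)\coloneqq\frac{\cos((p-1)\theta+\sigma)}{\cos^{p-1}(\theta-\sigma)},\qquad f'(\theta)=-(p-1)\frac{\sin\ell(\theta)}{\cos^p(\theta-\sigma)},\qquad\ell(\theta)\coloneqq(p-2)\theta+2\sigma.
\end{equation}
Note that $f(0)>0$ and $\ell(0)\in(0,\pi)$, and that $p\ge2/(1+s)$ is equivalent to $\pi/p\le\sigma+\pi/2$.

(i) In this case $\ell(\pi/p)=\pi+2\sigma-2\pi/p\in[0,2\pi)$. If $\ell(\pi/p)\le\pi$, then $f$ is strictly decreasing on $[0,\pi/p)$. Otherwise $\pi/p<\sigma$, the function $f$ first decreases and then increases on $[0,\pi/p]$, and $f(\pi/p)=-\cos^{2-p}(\pi/p-\sigma)<0$. In both cases $f<f(0)$ on $(0,\pi/p)$.

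(ii) Now $p<2$, and $\ell$ vanishes at $\theta_0\coloneqq2\sigma/(2-p)<\sigma+\pi/2<\pi/p$. Since $\ell>-\pi$ on $[0,\sigma+\pi/2]$, the function $f$ is strictly decreasing on $[0,\theta_0]$ and strictly increasing on $[\theta_0,\sigma+\pi/2)$. Moreover, $f\to+\infty$ at the right endpoint, because
\[
0<(p-1)\Big(\sigma+\frac\pi2\Big)+\sigma=p\Big(\sigma+\frac\pi2\Big)-\frac\pi2<\frac\pi2.
\]

(iii) Suppose that $\theta\in\Theta$ and $\sigma+\pi/2\le\theta<3\pi/(2p)$. We set
\[
x\coloneqq\theta-\sigma-\frac\pi2\ge0,\qquad y\coloneqq(p-1)\theta+\sigma-\frac\pi2=(p-1)x-\delta,
\]
where $\delta\coloneqq\pi-p(\sigma+\pi/2)\in(0,\pi/2)$. Then $-\pi/2<y<x$ and $x+y=p\theta-\pi<\pi/2$. In particular, $x<\pi$ and $y<\pi/4$. Equation~\eqref{eq:angle} becomes
\[
\Big(\frac{\sin x}{\cos\sigma}\Big)^{p-1}=\frac{\sin y}{\cos\sigma}.
\]
Hence $0\le y<x<\pi/2$, and so $\sin y<\sin x$. Since $0<p-1<1$, this forces both sides to be larger than $1$. Thus $\sigma>\pi/2-y>\pi/4$, which contradicts $2\sigma<\theta_*<\pi/2$.
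\end{proof}

\section{The threshold for unique continuation}\label{sec:main}

We can now state our first main result.

\begin{theorem}\label{thm:main}
Let $s\in(0,1)$ and $p\in(1,\infty)$.
\begin{itemize}
\item[(i)] The operator $\A_{s,p}$ has the UCP in $\R$ if and only if $p\ge2/(1+s)$. If $p<2/(1+s)$, the UCP fails in $\R^n$ for every $n\ge1$.
\item[(ii)] The operator $\B_{s,p}$ has the UCP in $\R$ if and only if $sp\le2$. If $sp>2$, the UCP fails in $\R^n$ for every $n\ge1$.
\end{itemize}
\end{theorem}

The two implications are proved separately. We begin with the counterexamples, which rest on an explicit computation.

\begin{lemma}\label{lem:explicit}
Let $(T,\tau,\kappa,c)$ be as in~\eqref{eq:data}, and let $\gamma\in(0,1)$. Define $u\coloneqq0$ in $J$ and
\begin{equation}\label{eq:explicit}
u(x)\coloneqq\frac{t\sin(\pi\gamma)}{\pi c}\int_1^x\frac{(x-r)^{t-1}}{(r^2-1)^\gamma}\,\d r,\qquad u(-x)\coloneqq\kappa u(x)\qquad\text{for $x>1$}.
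\end{equation}
Then $u\in L^1_t(\R)$, $G^T_u(\zeta)=(1-\zeta^2)^{-\gamma}$, and
\[
Tu=|1-x^2|^{-\gamma}\Big(\mathbf 1_J+\frac{\cos(\pi\gamma-\tau)}{\cos\tau}\,\mathbf 1_{\R\setminus J}\Big).
\]
\end{lemma}

\begin{proof}
For $r>1$ and $\zeta\in J$ we have $\int_r^\infty(y-r)^{t-1}(y\mp\zeta)^{-1-t}\,\d y=\frac1{t(r\mp\zeta)}$. By Tonelli's theorem,
\[
G^T_u(\zeta)=\frac{\sin(\pi\gamma)}\pi\int_1^\infty\frac{2r\,(r^2-1)^{-\gamma}}{r^2-\zeta^2}\,\d r=\frac{\sin(\pi\gamma)}\pi\int_0^\infty\frac{\rho^{-\gamma}}{\rho+1-\zeta^2}\,\d\rho=(1-\zeta^2)^{-\gamma}.
\]
The case $\zeta=0$ shows that $u\in L^1_t(\R)$, and the formula extends to $\C_+$ by analyticity. Since $\gamma<1$, the functions $G^T_u(\,\cdot+i\varepsilon)$ converge in $L^1_\loc(\R)$. Their limit is $(x^2-1)^{-\gamma}e^{\pm i\pi\gamma}$ for $\pm x>1$. The expression for $Tu$ now follows from Lemma~\ref{lem:boundary}.
\end{proof}

\begin{proposition}\label{prop:counter}
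If $p<2/(1+s)$, there exists a nonzero $(s,p)$-pair.
\end{proposition}

\begin{proof}
Let $\beta\coloneqq\theta_*/\pi\in(0,1/p)$, with $\theta_*$ as in Lemma~\ref{lem:roots}(ii). Let $u$ be given by Lemma~\ref{lem:explicit} for $T=\nabla^s$ and $\gamma=\beta$, and let $v$ be given by the same lemma for $T=\Lambda^{1-s}$ and $\gamma=(p-1)\beta$. The identity $\Lambda^{1-s}v=\phi_p(\nabla^su)$ is immediate in $J$. Outside $J$, it is equation~\eqref{eq:angle} for $\theta=\theta_*$. Finally,
\[
|\Lambda^{1-s}v|^{p'}=|\nabla^su|^p\le C|1-x^2|^{-\beta p}.
\]
Since $0<\beta p<1$, the right-hand side is integrable against $(1+|x|)^{-b}$ for $b<1$ close to $1$.
\end{proof}

The converse implication relies on the following result of complex analysis.

\begin{proposition}\label{prop:barrier}
Let $G$ be holomorphic in a neighbourhood of $\C_+\cup J$ and positive in $J$. Assume that $G$ has vertical limits a.e.\ on $\R$ and that $\sup_{0<\varepsilon<1}|G(\,\cdot+i\varepsilon)|\in L^p_\loc(\R)$. Assume also that, for a.e.\ $x$ with $G(x)\ne0$,
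\begin{equation}\label{eq:gap}
\Arg G(x)\cap(0,\pi/p)=\emptyset\quad\text{if $x>0$},\qquad\Arg G(x)\cap(-\pi/p,0)=\emptyset\quad\text{if $x<0$}.
\end{equation}
Then
\[
\sup\{|G(\zeta)|:\zeta\in\C_+,\ |\zeta|=R\}\ge G(0)\quad\text{for every $R>0$}.
\]
\end{proposition}

\begin{proof}
Suppose that the inequality fails for some $R$. Then $G$ is not constant. We fix $\eta$ strictly between the two sides, such that $G'\ne0$ on $\C_+\cap\{|G|=\eta\}$. We also fix $y_0\in(0,R)$ such that $|G(iy)|>\eta$ for $0\le y\le y_0$.

\textbf{Step 1. A subharmonic function.} For $\zeta\in\C_+$, we set
\[
\Psi(\zeta)\coloneqq|G(\zeta)|^p\sin(p\theta)\quad\text{if $G(\zeta)\ne0$ and $\Arg G(\zeta)$ contains a point $\theta\in(0,\pi/p)$},
\]
and $\Psi(\zeta)\coloneqq0$ otherwise. There is at most one such $\theta$, because $\pi/p<2\pi$. Away from the zeros of $G$, the function $\Psi$ is locally either $0$ or the positive part of a harmonic function. Since $0\le\Psi\le|G|^p$, it is continuous and subharmonic in $\C_+$. We claim that
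\begin{equation}\label{eq:uniform}
\Psi(x+i\varepsilon)\to0\quad\text{as $\varepsilon\to0^+$, uniformly for $x\in[0,R]$}.
\end{equation}

By~\eqref{eq:gap}, and since $\Arg G\subset2\pi\Z$ in $J$, the convergence holds for a.e.\ $x>-1$. By dominated convergence, it holds in $L^1_\loc(-1,\infty)$. Let $\Psi_j$ be mollifications of $\Psi$ in the variable $x$, with radii less than $1/2$ and tending to $0$. Each $\Psi_j$ is subharmonic and tends to $0$ locally uniformly on $(-1/2,\infty)$. Its extension by $0$ to the lower half-plane is therefore subharmonic in $\{\Re\zeta>-1/2\}$. These extensions are bounded in $L^1_\loc$, and hence locally uniformly bounded by the mean value inequality. Comparison with harmonic measure in half-discs gives $\Psi_j\le C\Im\zeta$ in the part of $\C_+$ near $[0,R]$, with $C$ independent of $j$. Letting $j\to\infty$, we obtain~\eqref{eq:uniform}.

\textbf{Step 2. A level arc along which the argument decreases.} By Sard's theorem, for a.e.\ $\varepsilon\in(0,y_0/2)$ the line $\{\Im\zeta=\varepsilon\}$ is transversal to $\{|G|=\eta\}$. For such $\varepsilon$, let $O$ be the connected component of
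\[
\{|\zeta|\le R,\ \Im\zeta\ge\varepsilon,\ |G(\zeta)|>\eta\}
\]
that contains $i\varepsilon$. Its closure does not meet $\{|\zeta|=R\}$. Its boundary consists of finitely many segments of the line, of arcs of $\{|G|=\eta\}$ joining their endpoints, and possibly of closed level curves.

We orient $\partial O$ so that $O$ lies on the left. The arcs then start at the right endpoints of the segments and end at their left endpoints. One of the segments contains $i\varepsilon$ in its interior, so in $\{\Re\zeta>0\}$ there is one more right endpoint than left endpoints. Hence some arc $\Gamma$ runs from a point $\zeta_1$ with $\Re\zeta_1>0$ to a point $\zeta_2$ with $\Re\zeta_2<0$.

By the Cauchy--Riemann equations, $\arg G$ decreases along $\Gamma$ at the rate $|G'|/\eta$. The arc crosses the imaginary axis above $iy_0$. It therefore has a piece of length at least $y_0/2$ in the compact set $\{|\zeta|\le R,\ \Im\zeta\ge y_0/2,\ |G|=\eta\}$, where $|G'|$ has a positive lower bound. Thus the total decrease is at least a constant $c_0>0$ that does not depend on $\varepsilon$.

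We join $i\varepsilon$ to an interior point of $\Gamma$ by a simple piecewise smooth path that otherwise lies in the interior of $O$. Following this path and then $\Gamma$, in either direction, we obtain simple paths $\gamma_1$ and $\gamma_2$ from $i\varepsilon$ to $\zeta_1$ and $\zeta_2$. On both of them $|G|\ge\eta$. We continue $\arg G$ from $0$ along $[0,i\varepsilon]$, reaching a value $\theta_\varepsilon$, and then along $\gamma_1$ and $\gamma_2$, reaching values $\theta_1$ and $\theta_2$. Then $\theta_\varepsilon\to0$ as $\varepsilon\to0$, and
\begin{equation}\label{eq:drop}
\theta_1-\theta_2\ge c_0.
\end{equation}

\textbf{Step 3. The argument cannot cross the gap.} Let $\delta\coloneqq\min\{c_0/2,\pi/p\}$, and let $\rho\in C_c^\infty(0,\delta)$ be nonnegative with integral $1$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,\eta/2]$ and $\chi=1$ on $[\eta,\infty)$. The $1$-form
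\[
\omega\coloneqq\chi(|G|)\Big(\sum_{\theta\in\Arg G}\rho(\theta)\Big)\,\d\arg G
\]
is single-valued and smooth in $\C_+$. Moreover,
\[
\d\omega=\chi'(|G|)\Big(\sum_{\theta\in\Arg G}\rho(\theta)\Big)\frac{|G'|^2}{|G|}\,\d x\wedge\d y
\]
has a nonnegative density.

On the support of $\omega$, the function $\Psi$ is bounded below by a positive constant. By~\eqref{eq:uniform}, $\omega$ vanishes on the segment $[i\varepsilon,\zeta_1]$ when $\varepsilon$ is small. This segment, followed by $\gamma_1$ reversed, is a positively oriented Jordan curve in $\C_+$. Stokes' theorem then gives $\int_{\gamma_1}\omega\le0$.

On the other hand, $\chi(|G|)=1$ on $\gamma_1$, and $\theta_\varepsilon$ lies to the left of the support of $\rho$ for small $\varepsilon$. If $\theta_1\ge\delta$, we would obtain
\[
\int_{\gamma_1}\omega\ge\int_{\theta_\varepsilon}^{\theta_1}\rho(\theta)\,\d\theta=1.
\]
Hence $\theta_1<\delta$. The function $\overline{G(-\bar\zeta)}$ satisfies the same assumptions as $G$. Applying Step~1 and the present argument to it and to the reflection of $\gamma_2$, we obtain $\theta_2>-\delta$. Thus $\theta_1-\theta_2<c_0$, which contradicts~\eqref{eq:drop}.
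\end{proof}

\begin{proposition}\label{prop:positive}
If $p\ge2/(1+s)$, every $(s,p)$-pair is zero.
\end{proposition}

\begin{proof}
Let $(u,v)$ be a nonzero $(s,p)$-pair, and let $G\coloneqq G^{\nabla^s}_u$. By Lemma~\ref{lem:pairs}(iii) and Lemma~\ref{lem:boundary}, $G$ is not identically zero. Hence $\nabla^su$ has a strict sign on some subinterval of $J$. After a translation, a dilation, and possibly a change of sign, we may assume that $\nabla^su>0$ in $J$.

By Lemmas~\ref{lem:hardy}(i),~\ref{lem:arg}, and~\ref{lem:roots}(i), the function $G$ satisfies the assumptions of Proposition~\ref{prop:barrier}. However, $u\in X^p_{\nabla^s}(\R)$ implies that $M(R)\to0$ as $R\to\infty$ in Lemma~\ref{lem:hardy}(ii), with $q=p$. Therefore $G$ tends to $0$ uniformly on a sequence of semicircles, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n=1$, statement (i) follows from Lemma~\ref{lem:pairs} and Propositions~\ref{prop:counter} and~\ref{prop:positive}. By the same results, $\B_{s,p}$ has the UCP in $\R$ if and only if $p'\ge2/(2-s)$, that is, $sp\le2$.

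Let $n\ge2$, and let $u\in X^p_T(\R)$ be a counterexample on the line. We may take $b\in(0,1)$ in Definition~\ref{def:class}. We write $x=(x_1,x')$ and set $U(x)\coloneqq u(x_1)$, so that $U\in L^1_s(\R^n)$. For $\psi\in C_c^\infty(\R^n)$ and $\bar\psi\coloneqq\int\psi\,\d x'$, restricting the Fourier transform to $\{\xi'=0\}$ gives
\[
\int_{\R^{n-1}}\nabla^s\psi\,\d x'=(\nabla^s\bar\psi)\,e_1,\qquad\int_{\R^{n-1}}\Lambda^s\psi\,\d x'=\Lambda^s\bar\psi.
\]
By duality, $\nabla^sU=(\nabla^su)(x_1)e_1$ and $\Lambda^sU=(\Lambda^su)(x_1)$. Hence $U\in X^p_T(\R^n)$, with exponent $n-1+b$. The same identities, applied to the flux, show that $U$ is a counterexample in the slab $J\times\R^{n-1}$.
\end{proof}

In particular, Theorem~\ref{thm:main} applies to equations with an arbitrary potential, and so to eigenfunctions.

\begin{corollary}
Let $p\ge2/(1+s)$, and let $\Omega\subset\R$ be open. Let $u\in H^{s,p}(\R)$ solve $\A_{s,p}u=V\phi_p(u)$ in $\Omega$, where $V\phi_p(u)\in L^1_\loc(\Omega)$. If $u$ vanishes on an open interval contained in $\Omega$, then $u\equiv0$. The same holds for $\B_{s,p}$ if $sp\le2$.
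\end{corollary}

\section{The case of finite energy}\label{sec:energy}

The counterexamples of Proposition~\ref{prop:counter} may decay too slowly to have finite energy. In this section we determine when this can be avoided. Since $p<2/(1+s)$ implies $sp<1$, the relevant space is
\[
\dot H^{s,p}(\R)\coloneqq\{u\in L^{p^*}(\R):\nabla^su\in L^p(\R)\}\subset X^p_{\nabla^s}(\R),\qquad p^*\coloneqq\frac p{1-sp}.
\]

\begin{theorem}\label{thm:energy}
For every $p\in(1,2)$, the equation
\begin{equation}\label{eq:sp}
\sin\Big(\frac\pi{2p}-\frac{\pi s}2\Big)=\cos^{p-1}\Big(\frac\pi{2p}-\frac{\pi s}2\Big)\cos^{2-p}\Big(\frac{\pi s}2\Big)
\end{equation}
has a unique solution $s_p\in(0,\frac2p-1)$. If $sp<1$, the UCP for $\A_{s,p}$ fails in $\dot H^{s,p}(\R)$ if and only if
\[
p<2\qquad\text{and}\qquad s_p<s<\frac2p-1.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $p\in(1,2)$ and $\vartheta\coloneqq\pi/(2p)$. For $\sigma\in[0,\pi/p-\pi/2]$, so that $\sigma<\vartheta$, let
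\[
h(\sigma)\coloneqq\frac{f(\vartheta)}{f(0)}=\frac{\sin(\vartheta-\sigma)}{\cos^{p-1}(\vartheta-\sigma)\cos^{2-p}\sigma},
\]
with $f$ as in~\eqref{eq:f}. Since $\cot(\vartheta-\sigma)>\tan\sigma$, we have
\[
(\log h)'=-\cot(\vartheta-\sigma)-(p-1)\tan(\vartheta-\sigma)+(2-p)\tan\sigma<0.
\]
By~\eqref{eq:f}, the function $f$ is increasing on $[0,\vartheta]$ when $\sigma=0$, and decreasing there when $\sigma=\pi/p-\pi/2$. Thus $h(0)>1>h(\pi/p-\pi/2)$, and~\eqref{eq:sp} has a unique solution $s_p$. For $0<s<\frac2p-1$, the proof of Lemma~\ref{lem:roots}(ii) shows that
\[
\theta_*>\frac\pi{2p}\iff h(\sigma)<1\iff s>s_p.
\]
In view of Theorem~\ref{thm:main}, only this range of $s$ remains to be considered. We set $\beta\coloneqq\theta_*/\pi$.

\textbf{Step 2.} Let $s>s_p$, so that $1/(2p)<\beta<1/p$. Then $|1-x^2|^{-\beta}\in L^p(\R)$. The function $u$ of Proposition~\ref{prop:counter} therefore has $\nabla^su\in L^p(\R)$. By~\eqref{eq:explicit} and the Hardy--Littlewood--Sobolev inequality, $u\in L^{p^*}(\R)$. Hence the UCP fails in $\dot H^{s,p}(\R)$.

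\textbf{Step 3.} Let $s\le s_p$, so that $2\beta\le1/p$, and suppose that $u\in\dot H^{s,p}(\R)$ is a counterexample. As in Proposition~\ref{prop:positive}, we may assume that $u$ is the first member of an $(s,p)$-pair and that $\nabla^su>0$ in $J$. We set
\[
G\coloneqq G^{\nabla^s}_u,\qquad\widetilde G(\zeta)\coloneqq(1-\zeta^2)^\beta G(\zeta).
\]
For $\pm x>1$ we have $\Arg\widetilde G(x)=\Arg G(x)\mp\theta_*$, while $\Arg\widetilde G\subset2\pi\Z$ in $J$. By Lemmas~\ref{lem:hardy}(i),~\ref{lem:arg}, and~\ref{lem:roots}(iii), the function $\widetilde G$ satisfies the assumptions of Proposition~\ref{prop:barrier}.

We now estimate $M(R)$, with $q=p$. Its first term is $o(R^{-1/p})$, because $\nabla^su\in L^p(\R)$. By H\"older's inequality, its second term is at most $C\|u\|_{L^{p^*}}R^{-1/p}$. This term is $O(R^{-1-s})$ for compactly supported functions, so it is $o(R^{-1/p})$ by density. Lemma~\ref{lem:hardy}(ii) then provides radii $r\to\infty$ such that $|\widetilde G|=o(r^{2\beta-1/p})=o(1)$ uniformly on $\C_+\cap\{|\zeta|=r\}$. This contradicts Proposition~\ref{prop:barrier}.
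\end{proof}

\begin{remark}
We add two comments on the counterexamples.
\begin{itemize}
\item[(a)] If $\frac1p+s<\min\{1,2\beta\}$, then $|1-x^2|^{-\beta}\in L^q(\R)$ for $\frac1q=\frac1p+s$, and $q>1$. The Hardy--Littlewood--Sobolev inequality then shows that the counterexample belongs to $H^{s,p}(\R)$. Since $\beta>s/(2-p)$, this is the case whenever
\[
\frac32\le p<2\qquad\text{and}\qquad\frac{2-p}{p^2}\le s<\frac{2-p}p.
\]
\item[(b)] For $p=\frac32$, squaring~\eqref{eq:angle} gives $\tan(\theta_*/2)=2\sin(\pi s)$. Hence $s_{3/2}=\frac1\pi\arcsin\frac1{2\sqrt3}$. For $s=\frac16$ we obtain $\beta=\frac12$ and $\frac1p+s=\frac56$, which yields the example~\eqref{eq:example}.
\end{itemize}
\end{remark}

\section{Failure of unique continuation for pairs of functions}\label{sec:two}

For a linear operator, the UCP implies that a function is determined by its values and by those of its image on an open set. Our last result shows that this stronger property is lost as soon as $p\ne2$, even in the ranges where the UCP holds.

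\begin{theorem}\label{thm:two}
Let $n\ge1$, $s\in(0,1)$, and $p\in(1,\infty)\setminus\{2\}$, and let $\mathcal L$ be $\A_{s,p}$ or $\B_{s,p}$. Then there exist distinct $u_1,u_2\in H^{s,p}(\R^n)$ and $r>0$ such that
\[
u_1=u_2\qquad\text{and}\qquad\mathcal Lu_1=\mathcal Lu_2\qquad\text{in $B_r$}.
\]
\end{theorem}

The idea is to fix $u_1-u_2$ and to regard the second identity as an elliptic equation for $u_2$, which is then solved in a small ball by the usual scaling argument. To treat both operators at once, we let $(T,T^*,D,d)$ be
\[
(\nabla^s,-\div^s,\nabla,1)\qquad\text{or}\qquad(\Lambda^s,\Lambda^s,-\Delta,2).
\]
Thus $\mathcal Lu=T^*\phi_p(Tu)$ and $D=T\Lambda^{d-s}$. We fix an integer $k>\frac n2+1$ and consider the Hilbert spaces
\[
X\coloneqq\{v\in H^{k+d}(\R^n):\operatorname{supp}v\subset\overline{B_2}\},\qquad Y\coloneqq H^{k-s}(B_1).
\]

\begin{lemma}\label{lem:onto}
Let $A$ be a positive definite symmetric matrix if $d=1$, and a positive number if $d=2$. Let $Pv\coloneqq T^*(ADv)$. Then $v\mapsto(Pv)|_{B_1}$ maps $X$ onto $Y$.
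\end{lemma}

\begin{proof}
The operator $P$ is a Fourier multiplier whose symbol $m$ is even, homogeneous of degree $d+s$, and smooth and positive away from the origin. The dual of $Y$ consists of the $g\in H^{s-k}(\R^n)$ supported in $\overline{B_1}$. By the closed range theorem, it suffices to prove that $\|g\|_{H^{s-k}}\le C\|Pg\|_{X'}$ for all such $g$.

Let $\chi\in C_c^\infty(B_2)$ be equal to $1$ near $\overline{B_1}$. Away from the origin, the kernel of $P$ is smooth and homogeneous of degree $-n-d-s$. Hence $\|(1-\chi)Pg\|_{L^2}\le C\|g\|_{H^{s-k-1}}$. Moreover, $\|\chi Pg\|_{H^{-k-d}}\le C\|Pg\|_{X'}$. By Plancherel's theorem,
\[
\|g\|_{H^{s-k}}\le C\big(\|Pg\|_{H^{-k-d}}+\|g\|_{H^{s-k-1}}\big)\le C\big(\|Pg\|_{X'}+\|g\|_{H^{s-k-1}}\big).
\]
By Rellich's theorem, the last term can be dropped provided that $Pg=0$ in $B_2$ implies $g=0$. If $Pg=0$ in $B_2$, then $Pg=(1-\chi)Pg\in L^2$, and so $g\in H^{d+s}$. Since $g$ and $Pg$ have disjoint supports, $\int m|\widehat g|^2\,\d\xi=0$. Hence $g=0$.
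\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $h\in C_c^\infty(\{x_1>1\})$ be nonnegative and not identically zero. Then $w\coloneqq Th$ is smooth, and the integral formula for $T$ shows that $w(0)\ne0$. The function
\[
N(x,\xi)\coloneqq\phi_p(2w(x)+\xi)-\phi_p(w(x)+\xi)
\]
is smooth near $(0,0)$. Since $p\ne2$,
\[
\partial_\xi N(0,0)=(2^{p-2}-1)\,\phi_p'(w(0))=\pm A,
\]
with $A$ as in Lemma~\ref{lem:onto}. Moreover, $N(\,\cdot\,,0)$ belongs to $L^{p'}$ and is smooth near the origin. Hence $e\coloneqq T^*N(\,\cdot\,,0)$ is smooth near the origin.

For $(r,v)$ close to $(0,0)$ in $\R\times X$, we set
\[
Q(r,v)(x)\coloneqq N(rx,Dv(x))-N(rx,0).
\]
This function is supported in $\overline{B_2}$. Since $k>n/2$, the map $Q$ is of class $C^1$ with values in $H^k$. By Lemma~\ref{lem:onto}, $v\mapsto(Pv)|_{B_1}$ has a bounded right inverse $E\colon Y\to X$. The map $\Phi(r,g)\coloneqq(T^*Q(r,Eg))|_{B_1}$ satisfies $\Phi(r,0)=0$ and $\partial_g\Phi(0,0)=\pm\mathrm{Id}_Y$. By the implicit function theorem, the image of $\Phi(r,\cdot\,)$ contains a fixed neighbourhood of $0$ for all small $r$. Since $r^se(r\,\cdot\,)\to0$ in $Y$ as $r\to0^+$, there exist $r\in(0,1)$ and $v\in X$ such that
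\[
T^*Q(r,v)=-r^se(r\,\cdot\,)\quad\text{in $B_1$}.
\]

Let $\psi\coloneqq\Lambda^{d-s}\big(r^dv(\,\cdot/r)\big)$. This function is bounded and $O(|x|^{-n-d+s})$ at infinity, and $T\psi=(Dv)(\,\cdot/r)$ is bounded with compact support. Thus $\psi\in H^{s,p}(\R^n)$. We set $u_1\coloneqq2h+\psi$ and $u_2\coloneqq h+\psi$. Their difference $h$ is nonzero and vanishes in $B_r$. Finally,
\[
\mathcal Lu_1-\mathcal Lu_2=T^*N(\,\cdot\,,T\psi)=e+r^{-s}\big(T^*Q(r,v)\big)(\,\cdot/r)=0\quad\text{in $B_r$}.\qedhere
\]
\end{proof}

\end{document}
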